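\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Ulam--Kac adder]{Almost sure growth and log-normal fluctuations
of the Ulam--Kac adder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ulam--Kac adder is the random sequence in which each term is the previous
term plus a term chosen uniformly from the past. We prove the conjecture of
Ben-Naim and Krapivsky that it is asymptotically log-normal: its logarithm
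grows almost surely like $\beta\sqrt n$, with Gaussian fluctuations of order
$n^{1/4}$. We show that $\pi/\sqrt3\le\beta<1.93$, so the sequence is typically
much smaller than its mean. We also prove a large deviation principle and find
the growth of the moments of every real order. The proofs treat the sequence as
the size of a tree with approximate doubling events, which we embed into a
homogeneous Poisson process.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model and motivation}

Let $(U(n))_{n\ge0}$ be independent random variables, with $U(n)$ uniform on
$\{0,1,\dots,n\}$. The \emph{Ulam--Kac adder} is the sequence defined by
\begin{equation}\label{eq:def}
X_0=1,\qquad X_{n+1}=X_n+X_{U(n)}\quad(n\ge0).
\end{equation}
It is one of the history-dependent processes proposed by Ulam~\cite{Ulam}.
Kac~\cite{Kac} proved that
\begin{equation}\label{eq:Kac}
\log\EE[X_n]\sim2\sqrt n,\qquad
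\log\EE[X_n^2]\sim\sqrt{2(5+\sqrt{17})\,n}.
\end{equation}
The second moment is much larger than the square of the first, so these
estimates do not determine the typical size of $X_n$.

In 2002, Ben-Naim and Krapivsky~\cite{BNK} predicted from simulations that a
single realisation grows like $\exp(\beta\sqrt n)$ with $\beta\approx1.889$,
and that $\log X_n$ is asymptotically Gaussian with variance of order
$\sqrt n$. They also predicted that every integer moment grows exponentially in
$\sqrt n$. Bonner~\cite{Bonner} proved the prediction on moments, and recorded
the log-normal law as his Conjecture~1.2. To our knowledge, even the convergence
in probability of $n^{-1/2}\log X_n$ has remained open. In this paper we prove
both the growth law and the log-normal law.

Our approach comes from the work of Bj\"ornberg and Mailler~\cite{BM} on random
recursive trees with doubling events. To see the connection, let $\tau_0$ be a
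single node, and build $\tau_{n+1}$ by placing a copy of $\tau_n$ and a copy of
$\tau_{U(n)}$ below a new root. Then $\tau_n$ has $X_n$ leaves, and a step with
$U(n)=n$ is a doubling event in the sense of~\cite{BM}. These exact doublings
are too rare to matter here. The growth is driven by \emph{approximate}
doublings, at which $n-U(n)$ is of order $\sqrt n$ and $X_{U(n)}$ is comparable
to $X_n$.

\subsection{Main results}

We begin with the typical size of $X_n$. In the following theorem, the growth
law (b) and the log-normal law (c) are the statements predicted in~\cite{BNK}.
Both follow from (a), as does (d).

\begin{theorem}[Asymptotic size]\label{th:size}
There exist constants $\beta,\sigma\in(0,\infty)$ such that the following hold
as $n\uparrow\infty$.
\begin{enumerate}
\item[(a)] One can couple $(X_n)_{n\ge0}$ with a standard Brownian motion $B$
so that, almost surely,
\[\log X_n=\beta\sqrt n+\sigma B(\sqrt n)+\mathcal O(n^{2/9}).\]
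\item[(b)] Almost surely, $n^{-1/2}\log X_n\to\beta$.
\item[(c)] In distribution,
\[\frac{\log X_n-\beta\sqrt n}{\sigma n^{1/4}}\Rightarrow\mathcal N(0,1).\]
\item[(d)] Almost surely, the upper and lower limits of
$(\log X_n-\beta\sqrt n)/(n^{1/4}\sqrt{2\log\log n})$ are $\sigma$ and $-\sigma$.
\item[(e)] $\EE[\log X_n]=\beta\sqrt n+\mathcal O(\log n)$ and
$\mathrm{Var}(\log X_n)^{1/2}=\sigma n^{1/4}+\mathcal O(\log n)$.
\end{enumerate}
\end{theorem}

Earlier rigorous work on \eqref{eq:def} relies on closed equations for integer
moments. Besides \cite{Kac,Bonner}, see Krasikov, Rodgers and Tripp~\cite{KRT}
for a weighted version, and Clifford and Stirzaker~\cite{CS08} for versions
driven by a Poisson process. Limit laws are known for Ulam's other adding
process, in which both summands are chosen uniformly~\cite{CS19}. That process
grows linearly, like its mean. For positive linear recursions of fixed order,
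results such as (b) and (c) go back to the theory of random matrix products of
Furstenberg and Kesten~\cite{FK}. The recursion \eqref{eq:def} has unbounded
order, and its law changes with~$n$.

As observed in~\cite{Bonner}, $(X_n)$ is a random addition chain made of star
steps. We can describe the number of steps that it needs to pass a given value.

\begin{corollary}[Passage times]\label{cor:passage}
Let $T(x)=\min\{n\colon X_n\ge x\}$. As $x\uparrow\infty$,
\[\frac{T(x)-\beta^{-2}(\log x)^2}{2\sigma\beta^{-5/2}(\log x)^{3/2}}
\Rightarrow\mathcal N(0,1).\]
\end{corollary}

The next result shows that $\beta$ is strictly smaller than the constant $2$ in
\eqref{eq:Kac}. Both bounds are within $0.08$ of the simulated value.

\begin{proposition}[Bounds on the growth constant]\label{prop:beta}
We have $1.81<\pi/\sqrt3\le\beta<1.93$.
\end{proposition}

Our second theorem describes the atypical values of $X_n$.

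\begin{theorem}[Moments and large deviations]\label{th:moments}
There is a convex, differentiable function $\Phi\colon\RR\to\RR$ such that, for
every $\theta\in\RR$,
\begin{equation}\label{eq:moments}
\log\EE[X_n^\theta]=\Phi(\theta)\sqrt n+\mathcal O(\log n).
\end{equation}
The sequence $n^{-1/2}\log X_n$ satisfies a large deviation principle with speed
$\sqrt n$ and good rate function
$I(x)=\sup_{\theta\in\RR}\{\theta x-\Phi(\theta)\}$. The only zero of $I$ is
$\beta=\Phi'(0)$.
\end{theorem}

For positive integers $m$, the existence of $\Phi(m)$ is due to
Bonner~\cite[Theorem~1.3]{Bonner}, who gives the bounds
$2m\le\Phi(m)\le2^{(m/2+1)\exp(3\sqrt m)}$. We determine the growth of these
constants.

\begin{proposition}[High moments]\label{prop:high}
For every integer $m\ge1$,
\[2\sqrt{2^m-1}\le\Phi(m)\le2^{1+m/2}+2m^{3/2}\,2^{0.41m}.\]
In particular, $\Phi(m)\sim2^{1+m/2}$ as $m\uparrow\infty$.
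\end{proposition}

\begin{remark}
We do not know closed forms for $\beta$ or $\sigma$, nor whether $\Phi$ is
analytic.
\end{remark}

We take two ideas from~\cite{BM}. One is to work in a continuous time in which
the doublings form a homogeneous Poisson process \cite[Section~4.3]{BM}; for us
this time is $t=2\sqrt n$. The other is to compare the size, from above and
below, with a product of independent factors, so that its logarithm is close to
a random walk \cite[Section~2.2]{BM}. In~\cite{BM} the size is a Markov chain and
the embedding is exact. Here, each approximate doubling looks into the past, and
the embedding makes an error at every step. We control both effects using the
fact that one step can at most double the size. Because of this, exponential
growth persists when the law is biased by any real power of the size, and so the
distant past has little influence.

Section~\ref{sec:cont} analyses the continuous-time model, and
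Section~\ref{sec:embed} couples it with the adder up to a logarithmic error.
Section~\ref{sec:typical} contains the proofs of Theorem~\ref{th:size},
Corollary~\ref{cor:passage} and Proposition~\ref{prop:beta}.
Theorem~\ref{th:moments} and Proposition~\ref{prop:high} are proved in
Section~\ref{sec:moments}. Throughout, $C$ denotes a finite constant that may
change from line to line.

\section{Asymptotic analysis of a continuous-time model}\label{sec:cont}

In this section we define the continuous-time model and show that the logarithm
of its size is almost additive. We then deduce estimates for its moments.

\subsection{The model and a gluing lemma}

Let $\eta$ be a Poisson point process of unit intensity on
$\{(r,s)\colon0\le r<s\}$. We identify the point $(r,s)$ with the interval
$(r,s]$. A \emph{packing} is a family of pairwise disjoint intervals, possibly
empty. For $0\le a\le b$, let $Z(a,b)$ be the number of packings made of
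intervals of $\eta$ contained in $(a,b]$, and write $Z(t)=Z(0,t)$. (The largest
packing of a set of random intervals was studied in~\cite{JSW}.) Then $Z(0)=1$
and, almost surely, $Z$ is a step function whose jumps are given by
\begin{equation}\label{eq:jump}
Z(s)=Z(s-)+Z(r),\qquad(r,s)\in\eta.
\end{equation}
This is the analogue of \eqref{eq:def}. Poisson-driven recursions of this kind
were introduced in~\cite{CS08}.

The variable $Z(a,b)$ has the law of $Z(b-a)$ and depends only on the points in
the triangle $\Delta(a,b)=\{a\le r<s\le b\}$. Thus disjoint time intervals give
independent variables. Taking unions of packings shows that
\begin{equation}\label{eq:super}
\Gamma(a,b,c):=\frac{Z(a,c)}{Z(a,b)Z(b,c)}\ge1,\qquad a\le b\le c.
\end{equation}
Since a packing remains a packing when an interval is removed, we also have, for
any finite collection of intervals:
\begin{equation}\label{eq:double}
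\text{adding one interval multiplies the number of packings by a factor in }[1,2].
\end{equation}
In particular, $1\le Z(t)\le2^{\eta(\Delta(0,t))}$, so all moments of $Z(t)$ are
finite.

Let $(V_k)_{k\ge0}$ be i.i.d.\ uniform on $[0,1]$ and independent of $\eta$; they
will be used in Section~\ref{sec:embed}. Let $w$ be a positive measurable
function of finitely many $V_k$ and of the restriction of $\eta$ to a bounded
set. For $\kappa\ge1$, we call $w$ a \emph{$\kappa$-weight} if adding one point
to $\eta$, or changing one $V_k$, always multiplies $w$ by a factor in
$[1/\kappa,\kappa]$. Such a function is integrable, and we define a probability
measure $\PP_w$ by
\[\EE_w[F]=\EE[wF]/\EE[w].\]
For example, $Z(t)^\theta$ is a $2^{|\theta|}$-weight by \eqref{eq:double}. The
proof of our first lemma is an elementary case of the comparison of Gibbs point
processes with Poisson processes, see~\cite{GK}.

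\begin{lemma}\label{lem:growth}
For every $\kappa\ge1$ there is $\alpha>0$ such that, for all $\kappa$-weights
$w$ and all $a\le b$,
\[\EE_w[1/Z(a,b)]\le2\e^{-\alpha(b-a)}.\]
\end{lemma}

\begin{proof}
For $1\le i\le\lfloor b-a\rfloor$, let $\chi_i$ be the indicator that
$\Delta(a+i-1,a+i)$ contains a point of $\eta$. By \eqref{eq:super},
$Z(a,b)\ge\prod_i2^{\chi_i}$. Under $\PP_w$, condition on the $V_k$ and on all
points outside the $i$th triangle. This triangle has area $1/2$, so the
conditional probability that it contains exactly one point is at least
$1/(2\kappa)$ times the conditional probability that it is empty. Hence
$\chi_i=1$ with conditional probability at least $q=1/(2\kappa+1)$. Applying this
to each $i$ in turn gives
\[\EE_w\Big[\prod_i2^{-\chi_i}\Big]\le(1-q/2)^{\lfloor b-a\rfloor}
\le2(1-q/2)^{b-a}.\qedhere\]
\end{proof}

The next lemma complements \eqref{eq:super} with an upper bound that does not
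depend on the lengths of the two time intervals.

\begin{lemma}[Gluing]\label{lem:glue}
For all $\kappa,p\ge1$ there is $C=C(\kappa,p)$ with the following property. If
$a\le b\le c$ and $w$ is a $\kappa$-weight that does not depend on the points of
$\eta$ in $[a,b)\times(b,c]$, then $\EE_w[\Gamma(a,b,c)^p]\le C$.
\end{lemma}

\begin{proof}
We may assume that $p$ is an integer. A packing contains at most one interval
$(r,s]$ with $r<b<s$. Therefore
\[Z(a,c)=Z(a,b)Z(b,c)+\sum_{(r,s)}Z(a,r)Z(s,c),\]
where the sum is over the points of $\eta$ in $[a,b)\times(b,c]$. By
\eqref{eq:super},
\[\Gamma(a,b,c)\le1+K,\qquad K:=\sum_{(r,s)}\frac1{Z(r,b)Z(b,s)}.\]
Under $\PP_w$, the points in this rectangle still form a unit Poisson process,
independent of all other points. Condition on the other points, which determine
all the $Z(r,b)$ and $Z(b,s)$. The $j$th conditional cumulant of $K$ is
\[\int_a^b\!\!\int_b^c\frac{\dd s\dd r}{(Z(r,b)Z(b,s))^j}\le M_-M_+,
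\quad\text{where }M_-=\int_a^b\frac{\dd r}{Z(r,b)},\quad
M_+=\int_b^c\frac{\dd s}{Z(b,s)}.\]
Hence the conditional $p$th moment of $K$ is at most $C(1+M_-M_+)^p$. Finally,
by Minkowski's inequality, the bound $Z\ge1$ and Lemma~\ref{lem:growth},
\[\EE_w[M_\pm^{2p}]^{1/(2p)}\le\int_0^\infty(2\e^{-\alpha u})^{1/(2p)}\dd u\le C.\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Asymptotics of the size}

We set
\[\psi_t(\theta)=\log\EE[Z(t)^\theta],\qquad f(t)=\EE[\log Z(t)],\qquad
Y(a,b)=\log Z(a,b)-f(b-a),\]
and write $\|\cdot\|_p$ for the norm of $L^p(\PP)$.

\begin{proposition}\label{prop:cont}
There exist a convex function $\Lambda\colon\RR\to\RR$ and constants
$\lambda\ge0$ and $v>0$ such that:
\begin{enumerate}
\item[(a)] $|\psi_t(\theta)-t\Lambda(\theta)|$ is bounded, uniformly over $t\ge0$
and over $\theta$ in any compact set;
\item[(b)] $|f(t)-\lambda t|\le C$ for all $t\ge0$;
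\item[(c)] $\|Y(0,t)\|_p\le C_p\sqrt t$ for all $p\ge2$ and $t\ge1$;
\item[(d)] $\big|\|Y(0,t)\|_2-v\sqrt t\big|\le C$ for all $t\ge0$.
\end{enumerate}
\end{proposition}

The constants of the introduction will be
\begin{equation}\label{eq:constants}
\beta=2\lambda,\qquad\sigma=\sqrt2\,v,\qquad\Phi=2\Lambda.
\end{equation}

For (c) and (d), we compare $Y$ with a random walk. We use a dyadic decomposition
of the kind familiar from the study of the range of a random walk, see for
example~\cite{LeGall}. We also use the Marcinkiewicz--Zygmund inequality in the
form
\begin{equation}\label{eq:MZ}
\Big\|\sum_i\xi_i\Big\|_p\le C_p\Big(\sum_i\|\xi_i\|_p^2\Big)^{1/2},
\end{equation}
valid for $p\ge2$ and independent centred $\xi_i$.

\begin{lemma}\label{lem:blocks}
For every $p\ge2$ there is $C_p$ such that, for all $t>0$ and all integers
$k\ge1$,
\[\Big\|Y(0,kt)-\sum_{i=1}^kY((i-1)t,it)\Big\|_p\le C_p\sqrt k.\]
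\end{lemma}

\begin{proof}
Start from the $k$ blocks $((i-1)t,it]$ and merge them in rounds. In each round,
merge the first block with the second, the third with the fourth, and so on,
leaving the last block unchanged if it has no partner. There are at most
$2^{1-j}k$ mergers in round $j\ge1$. Merging $(a,b]$ with $(b,c]$ changes the sum
of $Y$ over the blocks by
\[\log\Gamma(a,b,c)-\EE[\log\Gamma(a,b,c)].\]
By Lemma~\ref{lem:glue} with $w=1$, these variables are uniformly bounded in
$L^p$. Those of the same round are independent. By \eqref{eq:MZ}, the total
change in round $j$ has norm at most $C_p(2^{1-j}k)^{1/2}$, and we sum over~$j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cont}]
Suppose that $g$ is locally bounded on $[0,\infty)$ and that
$|g(t+u)-g(t)-g(u)|\le C$ for all $t,u$. Fekete's lemma, applied to $C+g$ and to
$C-g$, shows that $g(t)/t$ has a finite limit $L$ and that $|g(t)-Lt|\le C$ for
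all $t$.

Let $\Gamma=\Gamma(0,t,t+u)$ and $w=(Z(0,t)Z(t,t+u))^\theta$. By independence,
\[\psi_{t+u}(\theta)-\psi_t(\theta)-\psi_u(\theta)=\log\EE_w[\Gamma^\theta],
\qquad f(t+u)-f(t)-f(u)=\EE[\log\Gamma].\]
Since $\Gamma\ge1$, Jensen's inequality gives
$1/\EE_w[\Gamma^{|\theta|}]\le\EE_w[\Gamma^\theta]\le\EE_w[\Gamma^{|\theta|}]$.
Thus Lemma~\ref{lem:glue} bounds both right-hand sides, uniformly for bounded
$\theta$. This proves (a) and (b). The function $\Lambda$ is convex because each
$\psi_t$ is.

For (c), apply Lemma~\ref{lem:blocks} to $\lceil t\rceil$ blocks of length
$t/\lceil t\rceil\le1$, and bound the sum over the blocks by \eqref{eq:MZ}.

For (d), write $d(t)=\|Y(0,t)\|_2$. Lemma~\ref{lem:blocks} gives
$|d(kt)-\sqrt k\,d(t)|\le C\sqrt k$. For fixed $t$ and $kt\le T<(k+1)t$,
Lemma~\ref{lem:glue} shows that $|d(T)-d(kt)|\le d(T-kt)+C$, which is bounded as
$T\uparrow\infty$. Hence both the upper and the lower limit of $d(T)/\sqrt T$ are
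within $C/\sqrt t$ of $d(t)/\sqrt t$. As $t$ is arbitrary, they have a common
value $v$, and $|d(t)-v\sqrt t|\le C$.

It remains to prove that $v>0$. For $t\ge1$, let $A$ be the set of points of
$\Delta(0,t)$ with $s-r\le1$; its area is $t-\frac12$. Adding the point $(r,s)$
increases $Z(t)$ by $Z(0,r)Z(s,t)$. The Mecke formula \cite[Theorem~4.1]{LP}
therefore gives
\[\mathrm{Cov}(\log Z(t),\eta(A))
=\int_A\EE\Big[\log\Big(1+\frac{Z(0,r)Z(s,t)}{Z(0,t)}\Big)\Big]\dd r\dd s.\]
The reciprocal of the fraction equals $\Gamma(0,s,t)\Gamma(0,r,s)Z(r,s)$. By
Lemma~\ref{lem:glue}, its logarithm has expectation at most $C$, uniformly over
$t$ and $(r,s)\in A$. Since $x\mapsto\log(1+\e^{-x})$ is convex and decreasing,
the integrand is at least $\delta:=\log(1+\e^{-C})$. By the Cauchy--Schwarz
inequality, $d(t)(t-\frac12)^{1/2}\ge\delta(t-\frac12)$, and so $v\ge\delta>0$.
\end{proof}

\section{Embedding the adder into continuous time}\label{sec:embed}

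We now construct $(X_n)$ from $\eta$ and $(V_k)$ so that it stays close to
$(Z(t_n))$, where
\[t_n=2\sqrt n.\]
Step $k$ of the adder is read from the cell
$\mathcal C_k=\{(r,s)\colon0\le r<s,\ t_k<s\le t_{k+1}\}$, which has area $2$. For
$0\le j\le k$, let $\mathcal C_{k,j}$ be the part of this cell where
$t_j\le r<t_{j+1}$. Let $J_k$ be the largest $j$ such that $\mathcal C_{k,j}$
contains a point of $\eta$, with $J_k=-1$ if $\mathcal C_k$ is empty.

The law of $J_k$ is not uniform, and we correct it using $V_k$. We choose $U(k)$
to be a function of $(J_k,V_k)$ which is uniform on $\{0,\dots,k\}$ and maximally
coupled with $J_k$. This means that, for $0\le j\le k$,
\begin{equation}\label{eq:maximal}
\PP(J_k=j\neq U(k))+\PP(U(k)=j\neq J_k)=\Big|\PP(J_k=j)-\frac1{k+1}\Big|.
\end{equation}
The cells are disjoint, so the $U(k)$ are independent. We define $(X_n)$ from
them by \eqref{eq:def}.

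\begin{proposition}\label{prop:embed}
For all $\theta,\zeta\in\RR$ there is $C$ such that, for all $n\ge2$,
\begin{equation}\label{eq:compare}
n^{-C}\le\frac{\EE[X_n^\theta Z(t_n)^\zeta]}{\EE[Z(t_n)^{\theta+\zeta}]}\le n^C.
\end{equation}
Moreover, $\log X_n-\log Z(t_n)=\mathcal O(\log n)$, almost surely and in $L^p$
for every $p<\infty$.
\end{proposition}

We first estimate the error made in one step, which is measured by
\[\rho_k=\frac{Z(t_{k+1})}{Z(t_k)+Z(t_{U(k)})}.\]

\begin{lemma}\label{lem:step}
For all $\kappa\ge1$ and $\theta\in\RR$ there is $C$ such that, for all
$\kappa$-weights $w$ and all $k\ge0$,
\[\EE_w\big[|\rho_k^\theta-1|\big]\le\frac C{k+1}.\]
\end{lemma}

\begin{proof}
Fix $k$ and write $J=J_k$, $U=U(k)$, $N=\eta(\mathcal C_k)$ and
$N_j=\eta(\mathcal C_{k,j})$. Let $\mathcal G$ be generated by the points outside
$\mathcal C_k$ and by $(V_i)_{i\neq k}$. Set $R_{-1}=0$ and
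\[R_j=\frac{Z(t_j)}{Z(t_k)}\quad(0\le j\le k),\qquad
\mathcal E=\Big|\frac{Z(t_{k+1})-Z(t_k)}{Z(t_k)}-R_U\Big|.\]
The $R_j$ are $\mathcal G$-measurable, non-decreasing in $j$, and at most $1$.

\emph{Step 1: removing the weight from the cell.}
By \eqref{eq:double}, $\frac12\le\rho_k\le2^N$ and $\mathcal E\le2^N$. Also
$|\rho_k-1|\le\mathcal E$. The mean value theorem gives
\[|\rho_k^\theta-1|\le|\theta|\,2^{|\theta-1|(N+1)}\mathcal E.\]
Given $\mathcal G$, the law of $(\eta\cap\mathcal C_k,V_k)$ under $\PP_w$ has
density $w/\EE[w\mid\mathcal G]$ with respect to its law under $\PP$. Emptying
the cell and changing $V_k$ divides $w$ by at most $\kappa^{N+1}$, and
$\PP(N=0)=\e^{-2}$. So this density is at most $\e^2\kappa^{N+1}$. With
$D=\kappa2^{|\theta-1|}$, we obtain
\begin{equation}\label{eq:unweight}
\EE_w\big[|\rho_k^\theta-1|\big]\le
C\,\EE_w\big[\EE[D^N\mathcal E\mid\mathcal G]\big].
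\end{equation}
This is bounded by a constant, so from now on we may assume that $k\ge2$.

\emph{Step 2: averaging over the cell.}
Suppose that $0\le J<k$. By \eqref{eq:jump}, each point of $\mathcal C_{k,j}$
contributes between $R_j$ and $R_{j+1}$ to $(Z(t_{k+1})-Z(t_k))/Z(t_k)$. We
compare the contribution of one point of $\mathcal C_{k,J}$ with $R_J$, and then
$R_J$ with $R_U$. Including the cases $J=k$ and $J=-1$, we get
\begin{equation}\label{eq:pathwise}
\begin{split}
\mathcal E\le{}&2^N\one_{J=k}+(R_J+R_U)\one_{U\neq J}\\
&+\one_{0\le J<k}\Big(R_{J+1}-R_J+\sum_{j=0}^J(N_j-\one_{j=J})R_{j+1}\Big).
\end{split}
\end{equation}
Let $\mu_j$ be the area of $\mathcal C_{k,j}$, let $m_j=\mu_j+\dots+\mu_k$ (with
$m_{k+1}=0$), and let $\pi_j=\PP(J=j)=(1-\e^{-\mu_j})\e^{-m_{j+1}}$. Then
\begin{equation}\label{eq:pi}
\mu_j(1-m_j)\le\pi_j\le\mu_j,\qquad\PP(J\ge j)\le m_j\le2.
\end{equation}
Under $\PP$, condition on $(J,V_k)$, which determines $U$. The variables
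$N_j-\one_{j=J}$, $0\le j\le J$, are then independent, and each is stochastically
dominated by a Poisson variable of mean $\mu_j$. For $j=J$, this is because a
Poisson variable conditioned to be positive is dominated by one plus an
unconditioned copy. Since $\sum_j\mu_j=2$, it follows that
\[\EE[(2D)^N\mid J,V_k]\le C,\qquad
\EE[D^N(N_j-\one_{j=J})\mid J,V_k]\le C\mu_j.\]
The points of the cell and $V_k$ are independent of $\mathcal G$ under $\PP$. Thus
\eqref{eq:maximal}, \eqref{eq:pathwise} and \eqref{eq:pi} show that
$\EE[D^N\mathcal E\mid\mathcal G]$ is at most a constant times
\begin{equation}\label{eq:four}
\mu_k+\sum_{j=0}^k\Big|\pi_j-\frac1{k+1}\Big|R_j
+\sum_{j=0}^{k-1}\mu_j(R_{j+1}-R_j)+\sum_{j=0}^{k-1}\mu_jm_jR_{j+1}.
\end{equation}

\emph{Step 3: estimating the sums.}
Let $\ell=\lceil k/2\rceil$. The terms of \eqref{eq:four} with $j<\ell$ contribute
at most $CR_\ell$. For the others, put $h_j=t_{j+1}-t_j$, so that
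$(j+1)^{-1/2}\le h_j\le j^{-1/2}$ for $j\ge1$. Then $\mu_k=h_k^2/2\le1/k$ and, for
$\ell\le j<k$,
\[\frac1{k+1}\le\mu_j=h_jh_k\le\frac1j\le\frac2k,\qquad m_j\le\frac{2(k+1-j)}k.\]
By \eqref{eq:pi}, for these $j$ we have
\[\Big|\pi_j-\frac1{k+1}\Big|\le\mu_jm_j+\frac1j-\frac1{k+1}
\le\frac{C(k+1-j)}{k^2}.\]
The term $j=k$ of the first sum in \eqref{eq:four} is at most $1/k$. The terms
$j\ge\ell$ of the second sum add up to at most $2/k$, by telescoping. Altogether,
\begin{equation}\label{eq:three}
\EE[D^N\mathcal E\mid\mathcal G]\le
C\Big(\frac1k+R_\ell+\frac1{k^2}\sum_{j=0}^{k-1}(k+1-j)R_{j+1}\Big).
\end{equation}
Finally, $R_j\le1/Z(t_j,t_k)$ by \eqref{eq:super}, and
$t_k-t_j\ge(k-j)/\sqrt k$. Lemma~\ref{lem:growth} gives
$\EE_w[R_j]\le2\e^{-\alpha(k-j)/\sqrt k}$. Since
$\sum_{i\ge0}(i+2)\e^{-\alpha i/\sqrt k}=\mathcal O(k)$, the right-hand side of
\eqref{eq:three} has $\PP_w$-expectation $\mathcal O(1/k)$. The lemma follows from
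\eqref{eq:unweight}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
We replace the steps one at a time, as in Lindeberg's method. For $0\le k\le n$,
define a sequence $H^{(k)}$ by
\[H^{(k)}_j=Z(t_j)\quad(j\le k),\qquad
H^{(k)}_{j+1}=H^{(k)}_j+H^{(k)}_{U(j)}\quad(j\ge k).\]
Then $H^{(0)}_n=X_n$ and $H^{(n)}_n=Z(t_n)$. For $k<n$, the sequences $H^{(k)}$
and $H^{(k+1)}$ agree up to index $k$, satisfy
$H^{(k+1)}_{k+1}=\rho_kH^{(k)}_{k+1}$, and obey the same recursion afterwards.
This recursion is linear with positive coefficients, so induction gives
\begin{equation}\label{eq:stable}
\min(1,\rho_k)\le H^{(k+1)}_n/H^{(k)}_n\le\max(1,\rho_k).
\end{equation}

Next, consider the collection made of the intervals of $\eta$ contained in
$(0,t_k]$ and the intervals $(t_{U(j)},t_{j+1}]$ for $k\le j<n$. By induction on
$j\le n$, its number of packings inside $(0,t_j]$ is $H^{(k)}_j$. Adding a point
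to $\eta$, or changing one $V_j$, adds or replaces at most one interval of this
collection. By \eqref{eq:double}, $H^{(k)}_n$ is a $2$-weight, and hence
\[w_k=(H^{(k)}_n)^\theta Z(t_n)^\zeta\]
is a $2^{|\theta|+|\zeta|}$-weight. By \eqref{eq:stable} and
Lemma~\ref{lem:step},
\[\frac{\EE[w_{k+1}]}{\EE[w_k]}
=\EE_{w_k}\Big[\big(H^{(k+1)}_n/H^{(k)}_n\big)^\theta\Big]
\le1+\EE_{w_k}\big[|\rho_k^\theta-1|\big]\le1+\frac C{k+1}.\]
The same bound holds for $\EE[w_k]/\EE[w_{k+1}]$, using the weight $w_{k+1}$ and
the exponent $-\theta$. Multiplying over $0\le k<n$ proves \eqref{eq:compare}.

Taking $(\theta,\zeta)=\pm(1,-1)$ gives
$\EE[\exp|\log X_n-\log Z(t_n)|]\le2n^C$. Therefore
\[\PP\big(|\log X_n-\log Z(t_n)|>C\log n+x\big)\le2\e^{-x},\qquad x\ge0.\]
This gives the bound in $L^p$. The almost sure bound follows from the
Borel--Cantelli lemma, with $x=2\log n$.
\end{proof}

\section{The typical size}\label{sec:typical}

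From now on $\beta$, $\sigma$ and $\Phi$ are defined by \eqref{eq:constants}. We
already know that $\sigma>0$. The positivity of $\beta$ is part of
Proposition~\ref{prop:beta}, whose proof in Section~\ref{sec:beta} uses only
Section~\ref{sec:cont}.

\subsection{The log-normal law: proof of Theorem~\ref{th:size}}

We use Skorokhod's embedding in the following form. It is obtained by embedding
the variables one after the other.

\begin{theorem}[{see, e.g., \cite[Chapter~14]{Kallenberg}}]\label{th:Sko}
Let $(\xi_j)_{j\ge1}$ be independent and centred, with finite fourth moments. On
an extension of the probability space, there are a standard Brownian motion $W$
and random times $0=S_0\le S_1\le\cdots$ with independent increments such that,
for all $j\ge1$,
\[W(S_j)=\sum_{i=1}^j\xi_i,\qquad\EE[S_j-S_{j-1}]=\EE[\xi_j^2],\qquad
\EE[(S_j-S_{j-1})^2]\le4\,\EE[\xi_j^4].\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:size}]
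Part (e) follows from Proposition~\ref{prop:cont}(b) and (d) and the $L^2$ bound
in Proposition~\ref{prop:embed}.

For (a), set $a_j=j^3$ and $\xi_j=Y(a_{j-1},a_j)$. These variables are independent
and centred. For $j\ge1$ and $a_j\le t\le a_{j+1}$, we have
\[\log Z(t)=\sum_{i=1}^j\big(\log Z(a_{i-1},a_i)+\log\Gamma(0,a_{i-1},a_i)\big)
+\log Z(a_j,t)+\log\Gamma(0,a_j,t).\]
Since $t-a_j=\mathcal O(j^2)$, Lemma~\ref{lem:glue} and
Proposition~\ref{prop:cont}(b) and (c) give, for every $p\ge2$,
\[\Big\|\log Z(t)-\lambda t-\sum_{i=1}^j\xi_i\Big\|_p\le C_p\,j\le C_p\,t^{1/3}.\]
We apply Markov's inequality with $p$ large and the Borel--Cantelli lemma at
integer values of $t$, and use the monotonicity of $Z$ between integers. This
shows that, almost surely,
\begin{equation}\label{eq:walk}
\log Z(t)=\lambda t+\sum_{i=1}^j\xi_i+\mathcal O(t^{4/9}),
\qquad a_j\le t\le a_{j+1}.
\end{equation}

Now apply Theorem~\ref{th:Sko}. By Proposition~\ref{prop:cont}(c) and (d),
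\[\EE[\xi_j^2]=v^2(a_j-a_{j-1})+\mathcal O(j),\qquad\EE[\xi_j^4]=\mathcal O(j^4).\]
Thus $\EE[S_j]=v^2a_j+\mathcal O(j^2)$ and
$\sum_jj^{-26/5}\,\mathrm{Var}(S_j-S_{j-1})<\infty$. By Kolmogorov's criterion,
$S_j-\EE[S_j]=o(j^{13/5})$ almost surely. For $a_j\le t\le a_{j+1}$, it follows
that $S_j=v^2t+o(t^{13/15})$. The reflection principle and the Borel--Cantelli
lemma show that, almost surely,
\[\sup_{|u|\le t^{13/15}}|W(v^2t+u)-W(v^2t)|
=\mathcal O\big(t^{13/30}\sqrt{\log t}\big)\qquad\text{as }t\uparrow\infty.\]
As $13/30<4/9$, we deduce from \eqref{eq:walk} that, almost surely,
\[\log Z(t)=\lambda t+W(v^2t)+\mathcal O(t^{4/9}).\]
Taking $t=2\sqrt n$ and using Proposition~\ref{prop:embed} gives (a), with
$B(u)=W(\sigma^2u)/\sigma$.

Since $2/9<1/4$, parts (b), (c) and (d) follow from the law of large numbers, the
scaling property and the law of the iterated logarithm for $B$.
\end{proof}

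\begin{proof}[Proof of Corollary~\ref{cor:passage}]
We invert the limit theorem, as is done for the number of doublings in
\cite[Section~2.2]{BM}. Fix $y\in\RR$ and let
\[n=\big\lfloor\beta^{-2}(\log x)^2+2y\sigma\beta^{-5/2}(\log x)^{3/2}\big\rfloor.\]
Then $\beta\sqrt n=\log x+y\sigma(\beta^{-1}\log x)^{1/2}+\mathcal O(1)$, so that
$(\log x-\beta\sqrt n)/(\sigma n^{1/4})\to-y$. Because $(X_n)$ is increasing,
$\PP(T(x)\le n)=\PP(X_n\ge x)$. By Theorem~\ref{th:size}(c), this tends to
$\PP(\mathcal N(0,1)\le y)$.
\end{proof}

\subsection{Bounds on the growth constant: proof of
Proposition~\ref{prop:beta}}\label{sec:beta}

Both bounds come from an exact formula for an expected logarithm, combined with
Jensen's inequality.

\begin{proof}[Proof of Proposition~\ref{prop:beta}]
For $0<u<t$, let $S$ be uniform on $[u,t]$ and independent of $\eta$, and write
$\EE_{u,t}$ for the joint expectation. For fixed $u$,
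Proposition~\ref{prop:cont}(b) gives
\begin{equation}\label{eq:average}
\EE_{u,t}\Big[\log\frac{Z(S-u)}{Z(S)}\Big]
=\frac1{t-u}\Big(\int_0^uf-\int_{t-u}^tf\Big)\to-\lambda u
\qquad\text{as }t\uparrow\infty.
\end{equation}
We sum the jumps of $\log Z$ given by \eqref{eq:jump}, apply the Mecke formula,
and substitute $u=s-r$. This gives
\begin{equation}\label{eq:drift}
\frac{f(t)}t=\int_0^t\Big(1-\frac ut\Big)
\EE_{u,t}\Big[\log\Big(1+\frac{Z(S-u)}{Z(S)}\Big)\Big]\dd u.
\end{equation}
The function $y\mapsto\log(1+\e^y)$ is convex. By Jensen's inequality,
\eqref{eq:average} and Fatou's lemma,
\[\lambda\ge\int_0^\infty\log(1+\e^{-\lambda u})\dd u.\]
This rules out $\lambda=0$, and the integral then equals $\pi^2/(12\lambda)$.
Hence $\beta=2\lambda\ge\pi/\sqrt3$.

For the upper bound, let $A(t)=\int_0^tZ(r)\dd r$, $Q=Z+A$ and
$\varphi(x)=x-\log(1+x)\ge0$. Between jumps, $\log Q$ has derivative $Z/Q$. At
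$(r,s)\in\eta$, it jumps by $\log(1+Z(r)/Q(s-))$. Since $Z/Q+A/Q=1$, the Mecke
formula gives
\begin{equation}\label{eq:driftQ}
\frac{f(t)}t\le\frac{\EE[\log Q(t)]}t
=1-\int_0^t\Big(1-\frac ut\Big)
\EE_{u,t}\Big[\varphi\Big(\frac{Z(S-u)}{Q(S)}\Big)\Big]\dd u.
\end{equation}
In particular, $\lambda\le1$. Using $\log(1+x)\ge x\log2$ for $x\in[0,1]$ in
\eqref{eq:drift}, we get $\int_0^t\EE[A(s)/Z(s)]\dd s\le f(t)/\log2$. By concavity
of the logarithm, for fixed $u$,
\[\limsup_{t\uparrow\infty}\EE_{u,t}\Big[\log\frac{Q(S)}{Z(S)}\Big]
\le\log\Big(1+\frac\lambda{\log2}\Big)\le-\log x_0,
\qquad x_0:=\frac{\log2}{1+\log2}.\]
The function $y\mapsto\varphi(\e^y)$ is increasing and convex, as its derivative
is $\e^{2y}/(1+\e^y)$. We apply Jensen's inequality, \eqref{eq:average} and
Fatou's lemma to \eqref{eq:driftQ}, and then use $\varphi(x)\ge x^2/2-x^3/3$:
\[1-\lambda\ge\int_0^\infty\varphi(x_0\e^{-\lambda u})\dd u
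=\frac1\lambda\int_0^{x_0}\frac{\varphi(x)}x\dd x
\ge\frac1\lambda\Big(\frac{x_0^2}4-\frac{x_0^3}9\Big)>\frac{0.034}\lambda.\]
Since $0.965\times0.035<0.034$, we conclude that $\lambda<0.965$, that is,
$\beta<1.93$.
\end{proof}

\section{The moments}\label{sec:moments}

\subsection{Large deviations: proof of Theorem~\ref{th:moments}}

The point that remains to be proved is the differentiability of $\Lambda$. It
comes from the bounded error in Proposition~\ref{prop:cont}(a). An analogous
result for quasi-Bernoulli measures is due to Heurteaux~\cite{Heurteaux}.

\begin{lemma}\label{lem:diff}
The function $\Lambda$ is differentiable on $\RR$.
\end{lemma}

\begin{proof}
Fix $\theta$, and let $x_-\le x_+$ be the left and right derivatives of the convex
function $\Lambda$ at $\theta$. Let $\nu_t$ be the law of $t^{-1}\log Z(t)$ under
$\PP_{Z(t)^\theta}$. For $u\in\RR$,
\[\int\e^{ux}\nu_t(\mathrm dx)=\exp\big(\psi_t(\theta+u/t)-\psi_t(\theta)\big).\]
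By Proposition~\ref{prop:cont}(a), for $t\ge|u|$ this is within a factor $C_0$ of
$\exp(t\Lambda(\theta+u/t)-t\Lambda(\theta))$, where $C_0$ depends only on
$\theta$. These Laplace transforms therefore stay bounded as $t\uparrow\infty$,
for every $u$. So the laws $\nu_t$ are tight as $t\uparrow\infty$, and their
Laplace transforms converge along every weakly convergent subsequence. Any
subsequential limit $\nu$ satisfies
\[C_0^{-1}\le\int\e^{u(x-x_+)}\nu(\mathrm dx)\le C_0\qquad\text{for all }u>0.\]
Letting $u\uparrow\infty$ shows that $\nu((x_+,\infty))=0$, and then that
$\nu(\{x_+\})\ge1/C_0$. In the same way, $\nu(\{x_-\})\ge1/C_0$. This holds for
every subsequential limit, and so, for all $\eps>0$,
\begin{equation}\label{eq:atoms}
\liminf_{t\uparrow\infty}\nu_t\big((x_\pm-\eps,x_\pm+\eps)\big)\ge1/C_0.
\end{equation}

Now let $q\in(0,1)$, $w=(Z(0,qt)Z(qt,t))^\theta$ and $\Gamma=\Gamma(0,qt,t)$. By
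Lemma~\ref{lem:glue}, there is $D\ge1$, depending only on $\theta$, such that
$\PP_w(\Gamma>D)\le1/(4C_0^2)$. Consider the event
\[E=\Big\{\Big|\frac{\log Z(0,qt)}{qt}-x_-\Big|<\eps,\quad
\Big|\frac{\log Z(qt,t)}{(1-q)t}-x_+\Big|<\eps,\quad\Gamma\le D\Big\}.\]
Under $\PP_w$, the two fractions are independent, with laws $\nu_{qt}$ and
$\nu_{(1-q)t}$. By \eqref{eq:atoms}, $\PP_w(E)\ge1/(2C_0^2)$ for large $t$. Using
Lemma~\ref{lem:glue} again, for large $t$,
\[\PP_{Z(t)^\theta}(E)=\frac{\EE_w[\Gamma^\theta\one_E]}{\EE_w[\Gamma^\theta]}
\ge\frac{D^{-|\theta|}}{2C_0^2\,\EE_w[\Gamma^{|\theta|}]}\ge\delta,\]
where $\delta>0$ depends on neither $q$ nor $\eps$. On $E$, the variable
$t^{-1}\log Z(t)$ is within $\eps+t^{-1}\log D$ of $x_q:=qx_-+(1-q)x_+$.

Fix a subsequential limit $\nu$. We have shown that
$\nu([x_q-2\eps,x_q+2\eps])\ge\delta$ for all $\eps>0$, so that
$\nu(\{x_q\})\ge\delta$ for all $q\in(0,1)$. A probability measure has only
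finitely many atoms of mass at least $\delta$. Hence $x_-=x_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:moments}]
The estimate \eqref{eq:moments} follows from Proposition~\ref{prop:cont}(a) and
\eqref{eq:compare} with $\zeta=0$. The G\"artner--Ellis theorem
\cite[Theorem~2.3.6]{DZ} states that, if $a_n\uparrow\infty$ and
$a_n^{-1}\log\EE[\e^{\theta a_n\xi_n}]$ converges for all real $\theta$ to a
finite differentiable function, then $(\xi_n)$ satisfies a large deviation
principle with speed $a_n$, whose good rate function is the Legendre transform of
the limit. By Lemma~\ref{lem:diff}, it applies with $a_n=\sqrt n$ and
$\xi_n=n^{-1/2}\log X_n$.

Since $\Phi(0)=0$, we have $I(x)=0$ if and only if $x=\Phi'(0)$. The large
deviation principle then implies that $\xi_n\to\Phi'(0)$ in probability. By
Theorem~\ref{th:size}(b), $\Phi'(0)=\beta$.
\end{proof}

\subsection{High moments: proof of Proposition~\ref{prop:high}}

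We use a continuous-time version of Bonner's system of moment
equations~\cite{Bonner}. In our time scale its coefficients are constant, and its
matrix can be made symmetric.

\begin{proof}[Proof of Proposition~\ref{prop:high}]
Let $A_j(t)=\int_0^tZ(r)^j\dd r$. A \emph{state} is a pair $(k,\mathbf n)$, where
$k$ and the entries of $\mathbf n=(n_1,\dots,n_m)$ are non-negative integers with
$k+\sum_jjn_j=m$. Put
\[y_{k,\mathbf n}(t)=\EE\Big[Z(t)^k\prod_jA_j(t)^{n_j}\Big].\]
By \eqref{eq:jump}, the Mecke formula and the binomial theorem,
\[y_{k,\mathbf n}'=\sum_{j=1}^k\binom kj\,y_{k-j,\mathbf n+e_j}
+\sum_{j\colon n_j\ge1}n_j\,y_{k+j,\mathbf n-e_j},\]
where $e_j$ is the $j$th unit vector. Divide $y_{k,\mathbf n}$ by
$(k!\prod_j(j!)^{n_j}n_j!)^{1/2}$. The matrix of the system becomes the symmetric
matrix $G$ of the weighted graph in which, for $1\le j\le k$, the states
$(k,\mathbf n)$ and $(k-j,\mathbf n+e_j)$ are joined by an edge of weight
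\[\sqrt{\tbinom kj(n_j+1)}.\]
At time $0$, only the coordinate of the state $o=(m,\mathbf 0)$ is non-zero, so
$\EE[Z(t)^m]=(\e^{tG})_{oo}$. The graph is connected. By the Perron--Frobenius
theorem, $\Lambda(m)$ is the largest eigenvalue of $G$, which equals its operator
norm $\|G\|$. The lower bound follows from
\[\|G\|^2\ge(G^2)_{oo}=\sum_{j=1}^m\binom mj=2^m-1.\]

For the upper bound, call the edge from $(k,\mathbf n)$ to $(k-j,\mathbf n+e_j)$
\emph{heavy} if $k\ge3m/4$ and $j>m/4$. For such an edge, $k-j<3m/4$ and
$\sum_iin_i\le m/4$. Hence $n_j=0$, and $j$ is the only index larger than $m/4$ at
which $\mathbf n+e_j$ is non-zero. The second endpoint therefore lies on no other
heavy edge. It follows that the heavy edges form vertex-disjoint stars, each of
norm at most $(\sum_j\binom kj)^{1/2}\le2^{m/2}$.

For any other edge, either $k<3m/4$ or $j\le m/4$. The binary entropy of $1/4$ is
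less than $0.82$, so $\binom kj\le2^{0.82m}$ in both cases. Also $n_j+1\le m$, so
the edge has weight at most $\sqrt m\,2^{0.41m}$. A state $(k,\mathbf n)$ has at
most $k+\sum_jn_j\le m$ neighbours. Thus the matrix of the edges that are not heavy
has norm at most $m^{3/2}2^{0.41m}$, and
\[\Phi(m)=2\|G\|\le2^{1+m/2}+2m^{3/2}\,2^{0.41m}.\qedhere\]
\end{proof}

\begin{remark}
For $m=1$ the graph is one edge of weight $1$. For $m=2$ it is a path with weights
$1,\sqrt2,\sqrt2$, whose characteristic polynomial is $x^4-5x^2+2$. This recovers
Kac's constants in \eqref{eq:Kac}.
\end{remark}

\end{document}
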